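\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times,cite}
\newcommand{\pa}{\partial}
\newcommand{\ci}{\circ}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lax}{\mathcal{L}}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{\bf A short route from weakly nonassociative algebras \\
       to the KP hierarchy and its deformation flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen showed that every weakly nonassociative
(WNA) algebra carries commuting flows whose solutions solve the
noncommutative Kadomtsev-Petviashvili (KP) hierarchy, and that these
flows extend to commuting deformation flows when the product is a
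generalized star product. We give a short, self-contained proof of both
results. It takes place in the associative algebra of right
multiplications and rests on one formula, obtained by iterating a linear
map on the equation that defines the flows. This formula gives a
symmetric recursion for the mixed derivatives. It also shows that a
dressing operator of first order satisfies Sato's equations.
\end{abstract}

\section{Introduction}
\label{section:intro}
Our subject is a system of ordinary differential equations that implies
the KP hierarchy with values in a noncommutative algebra. Its first
members are
\begin{equation}
  f_{t_1} = f \ci f \, , \qquad
  f_{t_2} = f \ci (f \ci f) - (f \ci f) \ci f \, ,
\end{equation}
where $f$ lies in an algebra that is associative only in a weak sense.
That these flows commute and imply the KP hierarchy is theorem~1 of
Dimakis and M\"uller-Hoissen's paper \cite{DMH07def}, where it is quoted
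from \cite{DMH06nahier} and applied to matrix Riccati systems. If the
product depends on deformation parameters, each parameter contributes a
further flow, such as $f_{t_{11}} = (f \ci f) \ci f$. Proposition~7 of
\cite{DMH07def} states that the enlarged system still commutes. We prove
both results, for arbitrary WNA algebras.
\vskip.1cm

The original proof starts from a calculus for an infinite sequence of
products $\ci_n$. Their mixed associativity, their associators and their
Leibniz rules are established by separate inductions (results 3.1--3.3
and 4.1 in \cite{DMH06nahier}, lemma~3 in \cite{DMH07def}). The KP
hierarchy is then reached through Newton-type identities and Schur
polynomials \cite[section~5]{DMH06nahier}, and the deformation flows
need another inductive calculation. A later treatment \cite{DMH09qs}
works with quasi-symmetric functions. There the effort goes into a
distributivity rule between two products, and passing to an arbitrary
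WNA algebra requires in addition that this model is free. More recently,
Blower and Malham \cite{Blow+Malh25} verified Sato's equations in a
nonassociative descent algebra by explicit combinatorial expansions.
The proof below needs neither the calculus of the products $\ci_n$, nor
Schur polynomials, nor a combinatorial model.
\vskip.1cm

Several of its ingredients are known. The undeformed case of our key
formula (\ref{key}) is lemma~4.3 of \cite{DMH06nahier}, where it is
deduced from the calculus just mentioned. That paper also notes a
connection with the Burgers hierarchy. Solutions of the latter are known
to solve the potential KP (pKP) hierarchy
\cite{Hara85,GMA94,DMH06Burgers}, and dressing with a monic differential
operator is a standard method \cite{Dick03,EGR97}. The recursion
(\ref{recursion}) is that of the quasi-shuffle product \cite{Hoff00},
whose role in KP theory was found in \cite{DMH05KPalgebra}. What we add
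is lemma~\ref{lemma:sigma}, which yields (\ref{key}) directly from the
definitions, and the observation that (\ref{key}) alone suffices for both
results.
\vskip.1cm

Section~\ref{section:WNA} states the theorem.
Section~\ref{section:right} derives the key formula, and
sections~\ref{section:comm} and \ref{section:KP} deduce the two parts of
the theorem. Section~\ref{section:Riccati} recovers the application to
matrix Riccati systems, and section~\ref{section:concl} sums up.

\section{The WNA hierarchy and its deformation equations}
\label{section:WNA}
Let $(\A,\ci)$ be an algebra over a commutative unital ring $\K$, and let
$\A^2$ be the span of all products. We call $\A$ \emph{WNA} if
\begin{equation}
  (a \ci b) \ci c = a \ci (b \ci c)
  \qquad \mbox{for all } a,c \in \A, \; b \in \A^2 \; . \label{WNA}
\end{equation}
In other words, $\A^2$ is contained in the middle nucleus $\A'$, the
associative subalgebra of all $b$ for which this equation holds. Given
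$f \in \A$, set $a \ci_1 b = a \ci b$ and\footnote{In \cite{DMH07def} it
is also assumed that $\A$ is not associative and that $f \notin \A'$.
We need neither assumption.}
\begin{equation}
  a \ci_{n+1} b = a \ci (f \ci_n b) - (a \ci f) \ci_n b
  \qquad n=1,2,\ldots \; . \label{circ_n}
\end{equation}
The flows are labelled by words $w = m_1 \ldots m_k$ whose letters are
positive integers. We write $v,w$ for words, $m,n$ for letters, and
$\emptyset$ for the empty word. The system under study is
\begin{equation}
  \pa_w f = e_w \, , \qquad \mbox{where} \quad
  e_\emptyset = f \, , \quad e_{wn} = e_w \ci_n f \; . \label{flows}
\end{equation}
Here $\pa_\emptyset$ is the identity, and otherwise $\pa_w$ plays the role
of the derivative with respect to a variable $t_w$. The dependence of a
generalized star product on these variables is expressed by the rule
\begin{equation}
  \pa_w (a \ci b) = \sum_{w'w''=w} \pa_{w'} a \ci \pa_{w''} b \, ,
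  \label{Leibniz}
\end{equation}
in which $w'$ and $w''$ may be empty. As in \cite{DMH07def}, this is the
only property of the deformation that enters. For a single letter it says
that $\pa_n$ is a derivation, and we also write $a_{t_n} = \pa_n a$.

\begin{theorem}[\cite{DMH06nahier,DMH07def}]
\label{theorem:main}
Let $\Omega$ be a set of words that contains every segment (block of
consecutive letters, possibly empty) of each of its members. Let $\A$ be
a WNA algebra with linear maps $\pa_w$, $w \in \Omega$, which satisfy
(\ref{Leibniz}) but are not assumed to commute. Suppose that $f \in \A$
satisfies (\ref{flows}) for all $w \in \Omega$.
\begin{itemize}
\item[(i)] The flows commute: $\pa_v e_w = \pa_w e_v$ for all
$v,w \in \Omega$.
\item[(ii)] If $\Omega$ contains all single letters, then $-f_{t_1}$
solves the KP hierarchy in $\A'$. That is, there is a pseudodifferential
operator $\Lax = D + u_2 D^{-1} + u_3 D^{-2} + \ldots$, where
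$D a = a D + a_{t_1}$, with $u_k \in \A'$ and $u_2 = -f_{t_1}$, such that
\begin{equation}
  \Lax_{t_n} = [ (\Lax^n)_{\geq 0} , \Lax ] \qquad n=1,2,\ldots \; .
  \label{KP}
\end{equation}
Moreover, the coefficient of $D^{-1}$ in $\Lax^n$ is $-f_{t_n}$.
\end{itemize}
\end{theorem}

Words of length at most one give theorem~1 of \cite{DMH07def}, and
arbitrary words give its proposition~7. To compare two given flows, it
suffices to take for $\Omega$ the segments of their two labels. This is
the `conditional commutativity' of \cite{DMH07def}. For two single letters
no further equation is required.

\section{An associative algebra behind the flows}
\label{section:right}
We work under the assumptions of the theorem. Adjoin a unit to $\A$, with
$\pa_w 1 = 0$ for $w \neq \emptyset$. Linear operators on $\K 1 \oplus \A$
will act from the right, so that $a \cdot (TU) = (a \cdot T) \cdot U$. For
$b \in \A$, let $\ol{b}$ be the right multiplication
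$a \cdot \ol{b} = a \ci b$. The map $b \mapsto \ol{b}$ is injective,
since $1 \cdot \ol{b} = b$.

Let $\B$ be the associative algebra spanned by the nonempty products of
such operators. Then $\A \cdot \B \subset \A^2$, and
\begin{equation}
  \ol{b \cdot T} = \ol{b} \, T
  \qquad \mbox{for } b \in \A^2, \; T \in \B \; . \label{bT}
\end{equation}
Indeed, for $T = \ol{c}$ this is (\ref{WNA}), and a product is treated
one factor at a time.

We let $\pa_w$ act on $\B$ through $\pa_w \ol{b} = \ol{\pa_w b}$ and the
rule (\ref{Leibniz}) for products of operators. Repeated use of
(\ref{Leibniz}) in $\A$ gives
\begin{equation}
  \pa_w (a \cdot T) = \sum_{w'w''=w} \pa_{w'} a \cdot \pa_{w''} T
  \qquad \mbox{for } a \in \K 1 \oplus \A \; . \label{Leibniz_T}
\end{equation}
This expresses $a \cdot \pa_w T$ through $T$ and its derivatives with
shorter labels. Hence $\pa_w T$ does not depend on how $T$ is written
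in terms of right multiplications.
\vskip.1cm

The failure of (\ref{bT}) for $b=f$ defines a linear map
$\sigma : \B \to \B$, which we iterate on $\ol{f}$:
\begin{equation}
  \sigma(T) := \ol{f \cdot T} - \ol{f} \, T \, , \qquad
  \rho_n := \sigma^{n-1}(\ol{f}) \; . \label{sigma}
\end{equation}
Thus $a \cdot \rho_{n+1} = a \ci (f \cdot \rho_n) - (a \ci f) \cdot \rho_n$.
This is the recursion (\ref{circ_n}) for $b=f$, so
$a \cdot \rho_n = a \ci_n f$ for all $a \in \A$. In particular,
$e_{wn} = e_w \cdot \rho_n$.

\begin{lemma}
\label{lemma:sigma}
For $T,U \in \B$ and $w \in \Omega$,
\begin{equation}
  \sigma(TU) = \sigma(T) \, U \, , \qquad
  \pa_w \, \sigma(T) = \sigma(\pa_w T) \; .
\end{equation}
\end{lemma}
\textbf{Proof:} The first equation is (\ref{bT}) for the element
$f \cdot T \in \A^2$ and the operator $U$. For the second, we have
\[
  \pa_w \, \sigma(T) = \sum_{w'w''=w} \Big(
  \ol{e_{w'} \cdot \pa_{w''} T} - \ol{e_{w'}} \; \pa_{w''} T \Big) \; .
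\]
If $w' \neq \emptyset$, then $e_{w'} \in \A^2$ and the summand vanishes by
(\ref{bT}). The remaining summand is $\sigma(\pa_w T)$.
\hfill $\square$

\begin{proposition}
\label{prop:key}
For $wn \in \Omega$ and $m \geq 1$,
\begin{equation}
  \pa_{wn} \rho_m
  = (\pa_w \rho_m) \, \rho_n + \delta_{w,\emptyset} \, \rho_{m+n} \; .
  \label{key}
\end{equation}
\end{proposition}
\textbf{Proof:} For $m=1$ the claim reads
$\ol{e_w \cdot \rho_n} = \ol{e_w} \, \rho_n
+ \delta_{w,\emptyset} \, \rho_{n+1}$. This is (\ref{bT}) if
$w \neq \emptyset$, and the definition of $\rho_{n+1}$ if $w = \emptyset$.
Now apply $\sigma^{m-1}$ and use the lemma.
\hfill $\square$

\section{Commutativity of the flows}
\label{section:comm}
\textbf{Proof of theorem~\ref{theorem:main}(i):}
For $v,w \in \Omega$ put $K(v,w) = \pa_w e_v$. Then
$K(v,\emptyset) = e_v = K(\emptyset,v)$. Applying (\ref{Leibniz_T}) to
$e_{vm} = e_v \cdot \rho_m$ and inserting (\ref{key}), we obtain
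\begin{align}
  K(vm,wn)
  &= \pa_{wn} e_v \cdot \rho_m
     + \sum_{w'w''=w} \pa_{w'} e_v \cdot \pa_{w''n} \rho_m \nonumber \\
  &= \pa_{wn} e_v \cdot \rho_m + \pa_w (e_v \cdot \rho_m) \cdot \rho_n
     + \pa_w e_v \cdot \rho_{m+n} \nonumber \\
  &= K(v,wn) \cdot \rho_m + K(vm,w) \cdot \rho_n
     + K(v,w) \cdot \rho_{m+n} \; . \label{recursion}
\end{align}
The initial values and this recursion determine $K$, and both are
invariant under exchange of the two arguments. Hence $K(v,w) = K(w,v)$.
\hfill $\square$
\vskip.2cm

\noindent
\textbf{Remark.} The compatibility conditions, written out with
(\ref{Leibniz}) and (\ref{flows}) as polynomials in $f$, hold for
\emph{every} element of every WNA algebra, whether or not a solution is
given. To see this, let $\mathbb{F}$ be the algebra generated by $f$
subject only to (\ref{WNA}). Formal series $\sum_w a_w z_w$ with
$a_w \in \mathbb{F}$, multiplied by
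$(a z_v) \ci (b z_w) = (a \ci b) z_{vw}$, again satisfy (\ref{WNA}). So
$f \mapsto \sum_w e_w z_w$ extends to a homomorphism
$a \mapsto \sum_w (\pa_w a) z_w$. Its coefficients obey (\ref{Leibniz})
and (\ref{flows}). The theorem therefore applies to $\mathbb{F}$, and an
identity in $\mathbb{F}$ holds universally.

This also covers the Moyal case \cite[proposition~3]{DMH07def}. In
$\mathbb{F}$, the operators
$\pa_{\theta_{mn}} = \frac12 (\pa_{mn} - \pa_{nm})$ obey the Leibniz rule
of the Moyal product and produce the Moyal flows. The compatibility
conditions of the latter are thus linear combinations of those in~(i).
\hfill $\square$

\section{From right multiplications to the KP hierarchy}
\label{section:KP}
Here we only need the case $w = \emptyset$ of (\ref{key}),
\begin{equation}
  (\rho_m)_{t_n} = \rho_m \rho_n + \rho_{m+n} \, , \label{Burgers}
\end{equation}
which is a form of the noncommutative Burgers hierarchy for $-\rho_1$.
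\vskip.2cm

\noindent
\textbf{Proof of theorem~\ref{theorem:main}(ii):}
The derivations $\pa_n$ preserve the subalgebra generated by $f$, so we may
assume that this is all of $\A$. By (i) they then commute on $\A$ and on
$\B$. Hence they act as derivations on pseudodifferential operators with
coefficients in $\B$ (with a unit adjoined). Consider the monic, and thus
invertible, operator
\begin{equation}
  W := D + \rho_1 \; .
\end{equation}
For differential operators write $P \equiv P'$ if $P - P' = BW$ with a
differential operator $B$. This relation is preserved by multiplication
from the left. We have $D \equiv -\rho_1$, and (\ref{Burgers}) gives
$D \rho_n = \rho_n W + \rho_{n+1} \equiv \rho_{n+1}$. Therefore
$D^n \equiv -\rho_n$ for all $n \geq 1$. Using (\ref{Burgers}) once more,
\[
  W D^n = D^{n+1} + \rho_1 D^n
  \equiv - \rho_{n+1} - \rho_1 \rho_n = - W_{t_n} \; .
\]
So there are differential operators $B_n$ for which Sato's equations
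$W_{t_n} = B_n W - W D^n$ hold. For $\Lax := W D W^{-1}$ they read
\begin{equation}
  \Lax^n = B_n - W_{t_n} W^{-1} = B_n - \ol{f_{t_n}} \, W^{-1} \; .
  \label{L^n}
\end{equation}
Since $W^{-1} = D^{-1} + \ldots$, it follows that
$B_n = (\Lax^n)_{\geq 0}$ and that $D^{-1}$ has the coefficient
$-\ol{f_{t_n}}$ in $\Lax^n$. Furthermore,
\[
  \Lax_{t_n} = [ W_{t_n} W^{-1} , \Lax ] = [ B_n - \Lax^n , \Lax ]
  = [ B_n , \Lax ] \; .
\]
It remains to return from $\B$ to $\A$. From $WD = DW - W_{t_1}$ we get
$\Lax = D - \ol{f_{t_1}} \, W^{-1}$. By (\ref{bT}), every coefficient of
$\Lax - D$ therefore has the form $\ol{u_k}$ with $u_k \in \A^2$. The map
$b \mapsto \ol{b}$ is injective, commutes with the $\pa_n$, and is
multiplicative on $\A^2$ by (\ref{bT}). Hence (\ref{KP}) and the formula
for the coefficient of $D^{-1}$ hold over $\A^2 \subset \A'$.
\hfill $\square$
\vskip.2cm

This completes the proof of the theorem.
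\vskip.2cm

\noindent
\textbf{Remark.} If $\mathbb{Q} \subset \K$, the formulation of the pKP
hierarchy used in \cite[section~7]{DMH07def} follows from (\ref{Burgers})
as well. Define
\[
  E = \sum_{n \geq 0} \lambda^n \chi_n
    := \exp\Big( - \sum_{n \geq 1} \frac{\lambda^n}{n} \pa_n \Big) \, ,
  \quad
  \nabla = \frac{d}{d\lambda} + \sum_{n \geq 1} \lambda^{n-1} \pa_n \, ,
  \quad
  \rho = \sum_{n \geq 1} \lambda^{n-1} \rho_n \, ,
\]
and $G = 1 + \lambda \rho_1$. Then $\nabla f = f \cdot \rho$ by
(\ref{flows}), and $\nabla G = G \rho$ by (\ref{Burgers}). So $\nabla$
annihilates $f \cdot G^{-1}$. It also annihilates $Ef$, and the two series
have the same constant term, so they are equal. This means
$\chi_{n+1} f = - \chi_n f \ci f$. We finish as in
\cite{DMH07def,DMH09qs}. Since $E$ is a homomorphism,
$\chi_m \chi_{n+1} f = - \sum_{k=0}^m \chi_k \chi_n f \ci \chi_{m-k} f$,
and the term $k=m$ is symmetric in $m$ and $n$. For $\phi = \nu - f$ with
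any constant $\nu$, and $m,n \geq 1$, we conclude that
\begin{equation}
  (\chi_m \chi_{n+1} - \chi_n \chi_{m+1}) \phi
  = \sum_{k=0}^{m-1} \chi_k \chi_n \phi \ci \chi_{m-k} \phi
  - \sum_{k=0}^{n-1} \chi_k \chi_m \phi \ci \chi_{n-k} \phi \; .
  \label{pKP}
\end{equation}
\hfill $\square$

\section{The case of a matrix Riccati system}
\label{section:Riccati}
For completeness we derive the application made in
\cite{DMH07Ricc,DMH07def} (see \cite{DMH06Burgers} for a direct
treatment). Take matrices over a unital associative algebra, for example a
star product algebra, with maps $\pa_w$ obeying (\ref{Leibniz}). We assume
that $\Omega$ contains all single letters. Let $H$ be a constant
$(N+M) \times (N+M)$ matrix, and write
\[
  H^n = \begin{pmatrix} R_n & Q_n \\ S_n & L_n \end{pmatrix}
\]
with $R_n$ of size $N \times N$. Let $\mathcal{A}$ be the space of
$M \times N$ matrices and $\A = \K \nu \oplus \mathcal{A}$, with a constant
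symbol $\nu$. For $c = \gamma \nu + C \in \A$ put
\[
  \ell(c) = \begin{pmatrix} C & \gamma I_M \end{pmatrix} , \quad
  r(c) = \begin{pmatrix} -\gamma I_N \\ C \end{pmatrix} ,
  \quad \mbox{so that} \quad
  \begin{pmatrix} 0 \\ I_M \end{pmatrix} \ell(c)
  - r(c) \begin{pmatrix} I_N & 0 \end{pmatrix} = \gamma I \; .
\]
Define $a \ci_n b := \ell(a) H^n r(b) \in \mathcal{A}$. Multiplying the
last identity by $\ell(a) H$ from the left and by $H^n r(b)$ from the
right gives
\[
  a \ci_1 (c \ci_n b) - (a \ci_1 c) \ci_n b = \gamma \; a \ci_{n+1} b \; .
\]
The case $\gamma = 0$ shows that $(\A,\ci_1)$ is WNA. The case $\gamma=1$
shows that these are the products (\ref{circ_n}) for any $f = \nu - \phi$
with $\phi \in \mathcal{A}$. The system (\ref{flows}) is thus equivalent to
\begin{equation}
  \phi_{t_n} = S_n + L_n \phi - \phi R_n - \phi Q_n \phi \, , \qquad
  \pa_{wn} \phi = - (\pa_w \phi) (R_n + Q_n \phi)
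  \quad (w \neq \emptyset) \; . \label{Riccati}
\end{equation}
So these flows commute, and every solution of the Riccati equations solves
the pKP hierarchy (\ref{pKP}) in $\mathcal{A}$ with the product
$A \ci B = A Q_1 B$.
\vskip.2cm

\noindent
\textbf{Example.} Let $Z = \binom{X}{Y}$, with an invertible $N \times N$
block $X$, satisfy $Z_{t_n} = H^n Z$, and let $\pa_w Z = 0$ for words of
length at least two. For $\phi = Y X^{-1}$ we have $\ell(f) Z = 0$ and
$Z = -r(f) X$. Applying $\pa_{wn}$ to the first equation yields
\[
  0 = \ell(\pa_{wn} f) \, Z + \ell(\pa_w f) \, H^n Z
    = ( \pa_{wn} f - \pa_w f \ci_n f ) \, X \; .
\]
Hence $\phi$ solves all of (\ref{Riccati}).
\hfill $\square$

\section{Conclusions}
\label{section:concl}
The flows (\ref{flows}) involve the products $\ci_n$ only with $f$ as right
factor. It is therefore enough to study the operators $\rho_n$, which form
a single orbit of the map $\sigma$. Since $\sigma$ commutes with all
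derivatives and with multiplication from the right, the defining equation
of the flows propagates along this orbit and becomes (\ref{key}). This
step replaces the inductive calculus of the higher products.
\vskip.1cm

The ordinary flows and the deformation flows then commute by one and the
same recursion. The KP hierarchy appears directly in Lax form, with the
explicit operator $\Lax = (D + \ol{f}) \, D \, (D + \ol{f})^{-1}$. The
proof of theorem~\ref{theorem:main} never divides by an integer, so it is
valid over any commutative ring.

\end{document}
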